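\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\pagestyle{plain}

\title{A short proof of the strict order property for $\bbC(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $a\in\bbC$, consider the nonzero values of the form
$(u^2-tv^2)(u^2-atv^2)$ over $\bbC(t)$, up to squares. When $a$ is
transcendental, Landen's transformation strictly enlarges this set. This gives
a short proof that $\bbC(t)$ has the strict order property, a theorem of
Dembner--Franklin and of Conant--Freitag--Terry--Ye. The proof needs only two
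polynomial identities, automorphisms of $\bbC$, and a convergent subsequence.
\end{abstract}

\maketitle

\section{The main theorem}

Strong forms of stability leave an infinite field very little freedom. It must
be algebraically closed if it is $\omega$-stable, by Macintyre~\cite{Mac}, or
even superstable, by Cherlin and Shelah~\cite{CS}. The \emph{stable fields
conjecture} asserts that an infinite stable field is at least separably closed.
This holds for large fields~\cite{JTWY} and in positive
characteristic~\cite{CFTY}. In characteristic zero a counterexample has just
been announced~\cite{CFTTWY}, conditional on the geometric Lang conjecture.

For years the best known undecided example was $\bbC(t)$.
Scanlon~\cite{Sca} studied complicated structures that elliptic curves make
definable in this field, and showed that some of them are nevertheless stable.
The question was settled independently by Dembner and Franklin~\cite{DF} and by
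Conant, Freitag, Terry, and Ye~\cite{CFTY}. We give a simpler proof of their
result, including the refinement from~\cite{CFTY} that an existential formula
suffices.

\begin{theorem}\label{thm}
In the language of rings, $\bbC(t)$ has the strict order property, witnessed by
an existential formula. Its theory is therefore unstable.
\end{theorem}

\begin{proof}
We must find a strictly increasing sequence of uniformly definable sets. For
$a\in\bbC$, put $F_a(u,v)=(u^2-tv^2)(u^2-atv^2)$ and
\[
D_a=\{x\in\bbC(t) : xF_a(u,v)=w^2\neq0 \text{ for some } u,v,w\in\bbC(t)\}.
\]
One existential formula defines all these sets, with parameters $(a,t)$. It is
enough to show that for each transcendental $a\in\bbC$ there is a
transcendental $b\in\bbC$ with $D_a\subsetneq D_b$. Iterating then gives
$D_{a_0}\subsetneq D_{a_1}\subsetneq\cdots$. Instability follows, since
elements $x_i\in D_{a_{i+1}}\setminus D_{a_i}$ satisfy $x_i\in D_{a_j}$ exactly
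when $i<j$.

Write $a=c^2$ and let $b=4c/(1+c)^2$. Then $c$ is transcendental, and so is
$b$, being a nonconstant rational function of $c$ over $\bbQ$. For
$U=u^2+ctv^2$ and $V=(1+c)uv$ we have
\begin{equation}\label{eq:identities}
\begin{aligned}
U^2-tV^2  &= (u^2+ctv^2)^2-(1+c)^2tu^2v^2 = F_a(u,v),\\
U^2-btV^2 &= (u^2+ctv^2)^2-4ctu^2v^2 = (u^2-ctv^2)^2.
\end{aligned}
\end{equation}
Thus $F_b(U,V)=F_a(u,v)\,(u^2-ctv^2)^2$. The last factor is nonzero whenever
$(u,v)\neq(0,0)$, because $ct$ is not a square. Hence $D_a\subseteq D_b$.

The element
\[
x=(1+c)^2F_b(1,1)=(1-t)\bigl((1+c)^2-4ct\bigr)
\]
lies in $D_b$, as we see by taking $u=v=1$. If it lay in $D_a$, the equation
\begin{equation}\label{eq:main}
(1-t)\bigl((1+c)^2-4ct\bigr)(u^2-tv^2)(u^2-c^2tv^2)=w^2
\end{equation}
would have a solution with $w\neq0$. Proposition~\ref{prop} rules this out by
letting $c$ tend to $-1$.
\end{proof}

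Both earlier proofs order elliptic curves with a marked torsion point by the
existence of an isogeny respecting the marks. Dembner and Franklin interpret
this relation using modular curves and coherent sheaves, and they get strictness
from the endomorphism ring of a curve without complex multiplication. The
closest argument to ours is the elementary one in~\cite[Section~3]{CFTY}, where
the relation is given by an explicit equation. The plan of iterating a
$2$-isogeny at transcendental parameters, and degenerating the curve to see that
each step is strict, is already there.

We simplify both halves of that argument. To get inclusions,
\cite[Lemma~3.1]{CFTY} composes solutions using field endomorphisms of
$\bbC(t)$, and treats constant substitutions separately. Working with the values
of a form makes such a lemma unnecessary, since \eqref{eq:identities} is itself
the inclusion. To get strictness, \cite[Lemma~3.2]{CFTY} extends a valuation to
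$\bbC$, normalizes two tuples of polynomials, and analyzes two equations by
cases over the residue field. Here there is a single equation, and an ordinary
limit takes the place of valuation theory.

\begin{remark}
The identities \eqref{eq:identities} are classical. The first is Brahmagupta's
formula for the norm of $(u+v\sqrt t)(u+cv\sqrt t)$. In the coordinate
$s=\sqrt t\,v/u$, the substitution $(u,v)\mapsto(U,V)$ becomes
\[
s\longmapsto\frac{(1+c)s}{1+cs^2},
\]
the transformation of Landen and Gauss~\cite[\S22.7(i)]{NIST}. It gives a
$2$-isogeny from the curve $z^2=(1-s^2)(1-as^2)$ to the corresponding curve with
parameter $b$. That $2$-torsion and explicit coordinates would suffice for the
theorem was also pointed out in~\cite[Remark~1.2]{DF}.
\end{remark}

\subsection*{Future directions}

Two problems recorded in~\cite{DF} are untouched by this argument: the
decidability of $\bbC(t)$, and Scanlon's question about the stability of the
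complex field with a predicate for isogeny.

\subsection*{AI Declaration}

This note was worked out and written by Claude, an AI model, with access
to~\cite{DF} and~\cite{CFTY}.

\section{Passing to the limit}

\begin{proposition}\label{prop}
If $c\in\bbC$ is transcendental, then the only solution of \eqref{eq:main} in
$\bbC(t)$ is $u=v=w=0$.
\end{proposition}

\begin{proof}
Suppose $(u,v,w)$ is a nonzero solution. The equation is preserved by the
scaling
\[
(u,v,w)\longmapsto(\lambda u,\lambda v,\lambda^2w),
\qquad \lambda\in\bbC(t)^\times,
\]
so we may clear denominators. Then for some $d$, all of $u,v,w$ lie in the space
$P$ of polynomials of degree at most $d$. Fix any norm on this
finite-dimensional complex vector space.

Choose transcendental numbers $c_n\to-1$, for instance $c_n=-1+c/n$. Every
transcendental number belongs to a transcendence basis of $\bbC$, so some field
automorphism of $\bbC$ sends $c$ to $c_n$. Applying it to the coefficients of
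$u,v,w$ gives a nonzero solution $(u_n,v_n,w_n)\in P^3$ of \eqref{eq:main} with
$c_n$ in place of $c$. After scaling by a positive real $\lambda_n$, we may
assume
\[
\|u_n\|^2+\|v_n\|^2+\|w_n\|=1.
\]
This condition defines a compact subset of $P^3$ that omits the origin, so a
subsequence converges to a nonzero triple $(f,g,h)\in P^3$. The coefficients of
each side of \eqref{eq:main} are polynomials in $c$ and the coefficients of
$u,v,w$. We can therefore pass to the limit, and obtain
\[
4t(1-t)(f^2-tg^2)^2=h^2.
\]
Since $t(1-t)$ is not a square in $\bbC(t)$, this forces $f^2=tg^2$ and $h=0$.
Since $t$ is not a square, $f=g=0$ as well, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm} is now complete. It made no essential use of the
rationality of the field, and so it gives a little more.

\begin{corollary}[of the proof]
The function field of any irreducible complex variety $X$ of positive dimension
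has the strict order property.
\end{corollary}

\begin{proof}
We may assume that $X\subseteq\bbC^m$ is affine and has the origin as a smooth
point. Some coordinate function $t$ vanishes there to order exactly one on $X$.
So does $t(1-t)$, and hence neither is a square in $\bbC(X)$. Let
$k\subseteq\bbC$ be a countable field over which the ideal of $X$ is generated.
Automorphisms of $\bbC$ over $k$ act on $\bbC[X]$ and fix $t$. For each $d$,
they preserve the space $P$ of restrictions to $X$ of polynomials of degree at
most $d$. The proofs of Proposition~\ref{prop} and Theorem~\ref{thm} now apply
to $\bbC(X)$, with transcendence and automorphisms taken over $k$.
\end{proof}

\begin{thebibliography}{CFTTWY26}

\bibitem[CS80]{CS}
G.~Cherlin and S.~Shelah,
\emph{Superstable fields and groups},
Ann. Math. Logic \textbf{18} (1980), no.~3, 227--270.

\bibitem[CFTTWY26]{CFTTWY}
G.~Conant, J.~Freitag, C.~Terry, C.-M.~Tran, E.~Walsberg, and J.~Ye,
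\emph{A new stable field},
preprint (2026), arXiv:2612.31953.

\bibitem[CFTY26]{CFTY}
G.~Conant, J.~Freitag, C.~Terry, and J.~Ye,
\emph{Progress on the stable fields conjecture},
preprint (2026), arXiv:2611.31356, version of December~3, 2026.

\bibitem[DF26]{DF}
S.~Dembner and C.~Franklin,
\emph{$\bbC(t)$ has the strict order property},
preprint (2026), arXiv:2611.30227.

\bibitem[JTWY24]{JTWY}
W.~Johnson, C.-M.~Tran, E.~Walsberg, and J.~Ye,
\emph{The \'etale-open topology and the stable fields conjecture},
J. Eur. Math. Soc. \textbf{26} (2024), no.~10, 4033--4070.

\bibitem[Mac71]{Mac}
A.~Macintyre,
\emph{On $\omega_1$-categorical theories of fields},
Fund. Math. \textbf{71} (1971), no.~1, 1--25.

\bibitem[OLBC10]{NIST}
F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, and C.~W.~Clark (eds.),
\emph{NIST Handbook of Mathematical Functions},
Cambridge University Press, 2010.

\bibitem[Sca26]{Sca}
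T.~Scanlon,
\emph{Decidability of some complicated structures definable in $\bbC(t)$},
J. Symbolic Logic (2026), doi:10.1017/jsl.2026.10279.

\end{thebibliography}

\end{document}
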